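\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The exact rate of convergence for a convexifying equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The solution of $\partial_t u=\min(0,\lambda_1(D^2u))$ tends to the convex envelope of its initial datum, and Carlier and Galichon proved that it does so exponentially fast. We compute the exponent. For every continuous superlinear datum, the best exponent of locally uniform convergence in an open set is $\pi^2/L^2$, where the length $L$ is determined by the faces of the envelope and by the contact set. For data that agree with their envelope outside a ball, uniform convergence is governed by the gaps of the contact set in the one-dimensional faces, and it takes a finite time exactly when there is no gap. For $C^{1,1}$ data, the gradient has the same exponent in dimension one, while in higher dimensions the ratio of the two exponents ranges over exactly $[1/2,1]$. We also find the exact exponent for the original equation of Vese.
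\end{abstract}

\section{Introduction}

The convex envelope $u_0^{**}$ of a function $u_0$ on $\R^d$ can be obtained as the large time limit of a degenerate parabolic equation. This was shown by L. Vese \cite{vese} for
\begin{equation}\label{vese}
\partial_t u=\sqrt{1+|\nabla u|^2}\,\min(0,\lambda_1(D^2u)),\quad u|_{t=0}=u_0,
\end{equation}
$\lambda_1$ being the least eigenvalue. G. Carlier and A. Galichon \cite{cg} later studied the \emph{convexifying equation}
\begin{equation}\label{cee}
\partial_t u=\min(0,\lambda_1(D^2u)),\quad u|_{t=0}=u_0,
\end{equation}
by stochastic control. For superlinear $C^{1,1}$ data that agree with their envelope outside a ball, they proved that $u(t,\cdot)-u_0^{**}$ and its gradient are $O(e^{-\lambda t})$ for some $\lambda>0$. The exponent that comes out of their argument deteriorates with the dimension and is exponentially small in the squared diameter of the faces of $u_0^{**}$. For the Dirichlet problem for $\partial_tu=\lambda_j(D^2u)$, P. Blanc, C. Esteve and J. D. Rossi \cite{ber} obtained an exponent depending only on the domain. They also noticed that the solution may reach its limit in finite time at some points and not at others. To our knowledge, the actual rate for a given datum has not been determined, either for (\ref{vese}) or for (\ref{cee}).

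\smallskip

We determine it here for both equations. Our first main result concerns (\ref{cee}) and only requires $u_0$ to be continuous and superlinear. We attach a length $L(x)$ to each point $x$. Roughly speaking, it is the least $r$ such that $x$ can be approached from the contact set $\{u_0=u_0^{**}\}$ by repeatedly drawing segments shorter than $r$ in the face of $x$. In every open set $\Omega$, the best exponent of locally uniform convergence is then
\[
\inf_{x\in\Omega}\frac{\pi^2}{L(x)^2}.
\]
When $u_0=u_0^{**}$ outside a ball of radius $R_0$, the global rate depends only on the one-dimensional faces. If $L_0$ is the supremum of the lengths of the gaps that the contact set leaves in these faces, then in every dimension
\[
\|u(t,\cdot)-u_0^{**}\|_\infty\le\frac4\pi\,\|u_0-u_0^{**}\|_\infty\exp\Big(-\frac{\pi^2}{L_0^2}\Big(t-\frac{R_0^2}2\Big)\Big),
\]
and the exponent is optimal for \emph{each} datum. If there is no gap, the envelope is reached by time $R_0^2/2$.

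For the gradient, interpolation loses half of the exponent. Our second main result is that there is in fact no loss if $d=1$, but that the loss does occur if $d\ge2$, even for smooth data. Moreover, every exponent between $\pi^2/(2L_0^2)$ and $\pi^2/L_0^2$ is attained within a family of data that share their envelope and their contact set. Finally, under the assumptions of \cite{cg}, the exponents for (\ref{vese}) are obtained by multiplying $\pi^2/L(x)^2$ by $(1+|\nabla u_0^{**}(x)|^2)^{1/2}$.

\smallskip

The reason why faces of dimension two or more only cause a delay is known in other settings: in such a face, radial profiles are transported rather than diffused. This was used by M. Alfaro and I. Birindelli \cite{ab} for truncated Laplacians. Its probabilistic counterpart explains the special role of edges in the work of M. Larsson and J. Ruf \cite{lr} on martingale exit times. The hulls that define $L(x)$ are essentially the weakly convex hulls of E. Stadtl\"ander, T. Horv\'ath and S. Wrobel \cite{shw}. A convexity notion with a fixed step length also appears in \cite{gmrr}, in a game for the flow by minimal curvature.

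\smallskip

Section \ref{setting} fixes the assumptions and collects what we need about faces. The length $L(x)$ is defined and studied in section \ref{geom}, and section \ref{comp} contains two comparison lemmas. The exact rates for (\ref{cee}) are established in section \ref{rate}. Section \ref{grad} deals with the gradient and section \ref{secvese} with equation (\ref{vese}).

\section{The convexifying equation and the faces of the envelope}\label{setting}

Our standing assumption is
\begin{equation}\label{H1}
u_0\in C(\R^d),\qquad \lim_{|x|\to\infty}\frac{u_0(x)}{|x|}=+\infty.
\end{equation}
The two further assumptions of \cite{cg} are in force only where we say so. They are
\begin{gather}
u_0=u_0^{**}\ \mbox{ outside }\overline B_{R_0},\label{H2}\\
u_0\in C^{1,1}(\R^d),\quad M:=\|D^2u_0\|_\infty<+\infty.\label{H3}
\end{gather}
We shall write
\[
f:=u_0^{**},\qquad \CC:=\{u_0=f\},\qquad w(t,x):=u(t,x)-f(x).
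\]
For both (\ref{vese}) and (\ref{cee}), $f$ is a stationary solution and $u_0$ is a stationary supersolution. By a \emph{solution} we mean a continuous function $u$ on $[0,\infty)\times\R^d$ with $u(0,\cdot)=u_0$ and $f\le u\le u_0$, which satisfies the equation for $t>0$ in the viscosity sense \cite{cil}. Test functions are $C^1$ in $t$ and $C^2$ in $x$. Note that $w$ vanishes on the contact set $\CC$ at all times. Until section \ref{secvese}, $u$ is any solution of (\ref{cee}).

Under (\ref{H1})--(\ref{H3}), $f$ is $C^{1,1}$ (see \cite{kk}). In that case it is proved in \cite{cg} that (\ref{cee}) has a unique solution, that $\|D^2u(t,\cdot)\|_\infty\le M$ and that
\begin{equation}\label{rep}
u(t,x)=\inf_{\sigma}\E\Big(u_0\Big(x+\sqrt2\int_0^t\sigma_s\,dW_s\Big)\Big).
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion and $\sigma$ runs over the adapted matrix valued processes with $\tr(\sigma\sigma^T)\le1$. This formula will be used only in section \ref{grad}.

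\begin{rem}\label{perron}
The upper bounds of section \ref{rate} use only that $u$ is an upper semicontinuous subsolution with $u\le u_0$. The lower bounds use only that $u$ is a lower semicontinuous supersolution with $u\ge f$ and $u(0,\cdot)=u_0$. They therefore also apply to the possibly discontinuous solution given by Perron's method, which exists under (\ref{H1}) alone. Indeed, the maximum of $f$ and $u_0(x_0)-\eps-N|x-x_0|^2-2Nt$ is, for large $N$, a subsolution below $u_0$, so that the initial datum is attained continuously.
\end{rem}

We call \emph{face} a nonempty set $F\subset\R^d$ such that the graph of $f$ over $F$ is a face of the epigraph of $f$. Then $F$ is closed and convex and $f$ is affine on $F$. A face is \emph{exposed} if it equals $\{f=\ell\}$ for an affine function $\ell\le f$, and the exposed faces cover $\R^d$. By \cite[\S18]{rock}, each $x$ lies in the relative interior of exactly one face $F(x)$, which is the smallest face containing $x$. If $y$ lies in the relative boundary of a face $F$, then $\dim F(y)<\dim F$. Since $f$ is superlinear, the faces that meet a given bounded set are all contained in one ball. We set
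\[
H_F:=\max_F\,(u_0-f).
\]

It is classical that, under (\ref{H1}), $(x,f(x))$ is a convex combination with positive weights of finitely many points $(x_i,u_0(x_i))$. These points must lie in the graph of $f$ over $F(x)$, whence
\begin{equation}\label{cara}
x\in\co(\CC\cap F(x)),\quad\forall x\in\R^d.
\end{equation}
In particular, zero-dimensional faces are contact points.

\begin{defi}
A \emph{gap} is a connected component of $F\setminus\CC$, where $F$ is a one-dimensional face. We denote by $L_0$ the supremum of the lengths of the gaps, with $L_0=0$ if there is none.
\end{defi}

A gap $J$ is thus an open segment with both ends in $\CC$. Its length is denoted by $|J|$.

\section{Hulls generated by short segments}\label{geom}

Given $r>0$, let us say that a compact set $A$ is \emph{$r$-convex} if $[a,b]\subset A$ whenever $a,b\in A$ and $|a-b|<r$. Up to the strict inequality, this is the weak convexity of \cite{shw}. The connected components of such a set are locally convex and lie at mutual distances at least $r$. By Tietze's theorem \cite{tietze}, a closed, connected and locally convex subset of $\R^d$ is convex. Hence \emph{the $r$-convex sets are exactly the finite unions of compact convex sets at mutual distances at least $r$}. In particular, if $A$ is $r$-convex and $0<2\eps<r$, then $A+\overline B_\eps$ is $(r-2\eps)$-convex.

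For $S$ compact, $\co_r(S)$ is the smallest $r$-convex set containing $S$. It is nondecreasing in $r$ and equals $\co(S)$ for $r>\diam S$. By (\ref{cara}), the following length is therefore finite.

\begin{defi}
For $x\in\R^d$ we set
\[
L(x):=\inf\{r>0\;:\;x\in\co_r(\CC\cap F(x))\},\qquad \Lambda(x):=\frac{\pi^2}{L(x)^2}\in(0,+\infty].
\]
\end{defi}

\begin{rem}\label{examples}
One has $L=0$ on $\CC$ and $L=|J|$ on a gap $J$. For a two-dimensional example, let $u_0\ge0$ vanish exactly at the vertices $a,b,c$ of a triangle whose shortest side is $[a,b]$. Then $\co_r(\{a,b,c\})$ consists of the three vertices, of $[a,b]\cup\{c\}$, or of the whole triangle. Inside the triangle,
\[
L(x)=\max\big(|a-b|,\dist(c,[a,b])\big).
\]
\end{rem}

The lower bounds will be proved on exposed faces. To reach the other faces, we use the following lemma, which is in the spirit of the theorems of Straszewicz and Asplund \cite{asplund}.

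\begin{lem}\label{exposed}
Let $x\in\R^d$, let $O$ be an open set containing $F(x)$ and let $\eps>0$. Then some exposed face is contained in $O$ and meets $B_\eps(x)$.
\end{lem}

\begin{proof}
We may assume that $O$ is contained in a closed ball $D$. Set
\begin{gather*}
K:=\{(y,s):y\in D,\ f(y)\le s\le1+\max_Df\},\\
\hat O:=\{(y,s):y\in O,\ s<f(y)+1\}.
\end{gather*}
The graph $\hat F$ of $f$ over $F(x)$ is a face of $K$ that lies in $\hat O$. Since $K\setminus\hat F$ is convex, the compact set $Q:=\co(K\setminus\hat O)$ does not meet $\hat F$. Hence, for $\theta\in(0,1)$, the point $\hat x:=(x,f(x))$ does not belong to $(1-\theta)K+\theta Q$.

Let $z=(1-\theta)p+\theta q$, with $p\in K$ and $q\in Q$, be the projection of $\hat x$ on this set, and let $\nu:=\hat x-z$. Then $p$ maximizes the linear form $\nu$ on $K$, and $q$ maximizes it on $Q$. From $\nu\cdot p\ge\nu\cdot\hat x>\nu\cdot z$ we get $\nu\cdot q<\nu\cdot p$. So the set $E$ of maximizers of $\nu$ on $K$ is a compact subset of $\hat O$. In the open set $\hat O$, $K$ coincides with the epigraph of $f$. By convexity, $E$ is therefore also the set of maximizers of $\nu$ on the epigraph. As $f$ is finite everywhere, the corresponding hyperplane is not vertical, and $E$ is the graph of $f$ over an exposed face contained in $O$.

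Finally, $|\hat x-z|$ and $|z-p|$ are both at most $\theta\diam K$. Thus $|\hat x-p|<\eps$ for small $\theta$.
\end{proof}

For the upper bounds, we need to reach $x$ from the contact set with a bounded number of segments. For $S$ compact and $s>0$, define the compact set
\[
\Gamma_s(S):=\bigcup\{[a,b]\;:\;a,b\in S,\ |a-b|\le s\}\supset S,
\]
and denote by $\Gamma_s^n$ the iterates of $\Gamma_s$.

\begin{lem}\label{approx}
Let $0<r<s$ and $R,\eta>0$. There is an integer $N$ such that $\co_r(S)\subset\Gamma_s^N(S)+\overline B_\eta$ for every nonempty compact $S\subset\overline B_R$.
\end{lem}

\begin{proof}
If not, there are compact sets $S_n\subset\overline B_R$ and points $x_n\in\co_r(S_n)$ with $\dist(x_n,\Gamma_s^n(S_n))>\eta$. Along a diagonal subsequence, $x_n\to x$ and, for each $k\ge0$, $\Gamma_s^k(S_n)$ has a Hausdorff limit $A_k$. The sets $A_k$ increase with $k$. The closure $A$ of their union satisfies $\dist(x,A)\ge\eta$.

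If $a,b\in A_k$ and $|a-b|<s$, then $[a,b]\subset A_{k+1}$. It follows that $A$ is $s$-convex. For $0<\eps<\min(\eta,(s-r)/2)$, the set $A+\overline B_\eps$ is then $r$-convex. For large $n$ it contains $S_n$, hence also $x_n$. This gives $\dist(x,A)\le\eps$, a contradiction.
\end{proof}

Passing from an approximation of $x$ to $x$ itself is not immediate, because faces may be arbitrarily thin. We do it with the classical description of Delaunay cells by lifting to a paraboloid.

\begin{lem}\label{exact}
Let $0<r<s$ and $R,\delta>0$. There is an integer $N'$, depending only on these numbers and on $d$, with the following property. If $F(x)\subset\overline B_R$ and $L<r$ on $F(x)\cap B_\delta(x)$, then $x\in\Gamma_s^{N'}(\CC\cap F(x))$.
\end{lem}

\begin{proof}
Fix $\eta$ with $0<2\eta<\min(\delta,s)$ and take $N$ from lemma \ref{approx}. Set $F:=F(x)$ and
\[
Z:=\Gamma_s^N(\CC\cap F)\cup(F\setminus B_\delta(x)).
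\]
This set is compact, and $\co(Z)=F$ by (\ref{cara}). Moreover,
\begin{equation}\label{dense}
\forall y\in F,\quad\exists z\in Z\cap F(y)\;:\quad|z-y|\le\eta.
\end{equation}
Indeed, if $y\notin B_\delta(x)$ we take $z=y$. Otherwise $y\in\co_r(\CC\cap F(y))$, and we apply lemma \ref{approx} to $S=\CC\cap F(y)$.

For $y\in F$, let $q(y)$ be the minimum of $\sum_{i=0}^d\theta_i|z_i|^2$ over all ways of writing $y$ as a convex combination $\sum_{i=0}^d\theta_iz_i$ of points of $Z$. By Carath\'eodory's theorem $q$ is convex, so it has a subgradient $2c$ at $x\in\ri F$. Thus $|z|^2\ge q(x)+2c\cdot(z-x)$ for all $z\in Z$. Take an optimal decomposition of $x$ and discard the points of weight zero. Equality then holds at each $z_i$, which means that each $z_i$ is a point of $Z$ nearest to $c$.

Let $y$ be the projection of $c$ on $F$ and let $z$ be given by (\ref{dense}). Since $y\in\ri F(y)$, the vector $c-y$ is orthogonal to $F(y)$, and in particular to $z-y$. Therefore
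\[
|z_i-y|^2+|y-c|^2\le|z_i-c|^2\le|z-c|^2\le\eta^2+|y-c|^2.
\]
All the $z_i$ thus lie in $\overline B_\eta(y)$, and so does $x$. As $2\eta<\delta$, the $z_i$ belong to $B_\delta(x)$, hence to $\Gamma_s^N(\CC\cap F)$. As $2\eta<s$, their convex hull is contained in $\Gamma_s^{N+d}(\CC\cap F)$.
\end{proof}

\section{Comparison properties of $u$}\label{comp}

The first lemma expresses that a subsolution remains a subsolution on affine subspaces. This is an instance of the restriction principle of \cite{hl}. We include the proof because it will be adapted in section \ref{secvese}.

\begin{lem}\label{upper}
Let $G$ be a compact convex set of positive dimension on which $f$ is affine, and let $t_0\ge0$. Let $\varphi$ be continuous on $[t_0,\infty)\times G$ and smooth on $(t_0,\infty)\times\ri G$. Assume that at each point of the latter set there is a unit vector $e$ parallel to $G$ with $\partial_t\varphi\ge\partial_{ee}\varphi$. If $w\le\varphi$ on $\{t_0\}\times G$ and on $[t_0,\infty)\times(G\setminus\ri G)$, then $w\le\varphi$ on $[t_0,\infty)\times G$.
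\end{lem}

\begin{proof}
Let $\ell$ be an affine function equal to $f$ on $G$. If the conclusion fails, then for some $T$ and $\eps>0$ the function $u-\ell-\varphi-\eps/(T-t)$ has a positive maximum on $[t_0,T)\times G$. It is attained at a point $(\bar t,\bar x)$ with $\bar t>t_0$ and $\bar x\in\ri G$. Let $e$ be the vector associated with this point, let $\Pi$ be the orthogonal projection on the affine hull of $G$, and set
\[
\varphi_n(t,y):=\ell(y)+\varphi(t,\Pi y)+\frac\eps{T-t}+(t-\bar t)^2+|\Pi y-\bar x|^4+n|y-\Pi y|^2.
\]
For large $n$, $u-\varphi_n$ has a local maximum at a point $(t_n,y_n)$, with $(t_n,y_n)\to(\bar t,\bar x)$. At that point,
\begin{equation}\label{subineq}
\partial_t\varphi_n\le\min(0,\lambda_1(D^2\varphi_n))\le\min(0,\partial_{ee}\varphi_n).
\end{equation}
The last term of $\varphi_n$ does not contribute to $\partial_{ee}\varphi_n$. In the limit we get $\partial_t\varphi+\eps/(T-\bar t)^2\le\partial_{ee}\varphi$ at $(\bar t,\bar x)$, a contradiction.
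\end{proof}

For an open segment $J$, let $P^J_t$ be the semigroup of the heat equation $\partial_t-\partial_{xx}$ on $J$ with zero boundary values. Suppose that $f$ is affine on $J$ and that $u_0-f\le\kappa$ at both ends of $J$. Lemma \ref{upper}, applied to $\varphi=\kappa+P^J_{t-t_0}(w(t_0,\cdot)-\kappa)_+$, gives
\begin{equation}\label{heat}
w(t,\cdot)\le\kappa+P^J_{t-t_0}w(t_0,\cdot)\quad\mbox{on }J,\quad\forall t\ge t_0.
\end{equation}
The function $P^J_t1$ is concave and symmetric, so it is largest at the midpoint. With $k=\pi/|J|$, we thus have
\begin{equation}\label{survival}
P_t^J1\le\frac4\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}e^{-(2j+1)^2k^2t}\le\frac4\pi e^{-k^2t}.
\end{equation}

The second lemma builds a subsolution out of any $r$-convex set.

\begin{lem}\label{lower}
Let $\ell\le f$ be affine and let $A$ be an $r$-convex set containing $\{u_0=\ell\}$. Let $x\notin A$ satisfy $f(x)=\ell(x)$. For every $\mu>\pi^2/r^2$ there is $c>0$ such that $w(t,x)\ge ce^{-\mu t}$ for all $t\ge0$.
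\end{lem}

\begin{proof}
By (\ref{cara}), $A$ is nonempty. Enlarging $A$ and decreasing $r$ slightly, we may assume that $\{u_0=\ell\}$ lies in the interior of $A$. Set
\[
k:=\frac\pi r,\qquad \delta(y):=\dist(y,A),\qquad U(y):=\sin\big(k\min(\delta(y),r/2)\big).
\]
We claim that at each point $y$ with $U(y)>0$, the function $U$ is touched from below by a smooth function $\phi$ such that
\begin{equation}\label{touch}
D^2\phi(y)\ge-k^2U(y)\,\mathrm{Id},\qquad|\nabla\phi(y)|\le k.
\end{equation}
If $\delta(y)\ge r/2$, we take $\phi(y')=\cos(k|y'-y|)$. If $0<\delta(y)<r/2$, all the components of $A$ but one are at distance more than $r/2$ from $y$. Near $y$, $\delta$ is then the distance to a convex set, so $\delta(y')\ge\delta(y)+n\cdot(y'-y)$ for some unit vector $n$. We take $\phi(y')=\sin(k\delta(y)+kn\cdot(y'-y))$, and the claim follows.

The function $u_0-\ell$ is nonnegative, coercive, and positive outside the interior of $A$. Hence $u_0-\ell\ge c_0U$ for all small $c_0>0$. Since $U(x)>0$, it is enough to show that $u\ge\ell+c_0e^{-\mu t}U$. If this fails, then for some $T$ and $\eps>0$ the function
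\[
u-\ell-c_0e^{-\mu t}U+\frac\eps{T-t}
\]
takes negative values on $[0,T)\times\R^d$. Since $u-\ell\ge f-\ell$, which is nonnegative and coercive, it attains its minimum at a point $(t,y)$ with $t>0$ and $U(y)>0$. The supersolution inequality and (\ref{touch}) give
\begin{equation}\label{superineq}
-\mu c_0e^{-\mu t}U(y)-\frac\eps{(T-t)^2}\ge-k^2c_0e^{-\mu t}U(y),
\end{equation}
which is impossible since $\mu>k^2$.
\end{proof}

\section{The exact rate of convergence to the convex envelope}\label{rate}

We begin with an estimate that involves a single face, with a constant that does not depend on the shape of that face.

\begin{prop}\label{localest}
Let $r,R,\delta>0$ and $0<\mu<\pi^2/r^2$. There is a constant $C$, depending only on these numbers and on $d$, such that
\[
w(t,x)\le C\,H_{F(x)}\,e^{-\mu t},\quad\forall t\ge0,
\]
whenever $F(x)\subset\overline B_R$ and $L<r$ on $F(x)\cap B_\delta(x)$.
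\end{prop}

\begin{proof}
Set $F:=F(x)$ and $k:=\sqrt\mu$. Fix $s\in(r,\pi/k)$ and let $\kappa:=1/\cos(ks/2)$. Consider a segment in $F$ of length at most $s$, with abscissa $\zeta$ measured from its midpoint. Suppose that $w\le be^{-\mu t}$ at both ends for all $t$, with $b\ge H_F$. Lemma \ref{upper}, applied to $\varphi=\kappa be^{-\mu t}\cos(k\zeta)$, gives $w\le\kappa be^{-\mu t}$ on the whole segment. Since $w=0$ on $\CC$, we get by induction
\[
w\le\kappa^nH_Fe^{-\mu t}\quad\mbox{on }\Gamma_s^n(\CC\cap F),
\]
and we conclude with lemma \ref{exact}.
\end{proof}

We can now prove our first main result.

\begin{thm}\label{local}
Assume (\ref{H1}) and let $\Omega$ be a nonempty open subset of $\R^d$.
\begin{itemize}
\item[(i)] If $0<\mu<\inf_\Omega\Lambda$ and $K\subset\Omega$ is compact, there is $C$ such that
\[
0\le u(t,x)-u_0^{**}(x)\le Ce^{-\mu t},\quad\forall t\ge0,\ \forall x\in K.
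\]
\item[(ii)] If $\mu>\inf_\Omega\Lambda$, there are $x\in\Omega$ and $c>0$ such that
\[
u(t,x)-u_0^{**}(x)\ge ce^{-\mu t},\quad\forall t\ge0.
\]
\item[(iii)] For every exposed face $F$, and for almost every $x\in F$ with respect to the Lebesgue measure of its affine hull, one has (with $\log0=-\infty$)
\[
\lim_{t\to\infty}-\frac1t\log\big(u(t,x)-u_0^{**}(x)\big)=\Lambda(x).
\]
\end{itemize}
\end{thm}

\begin{proof}
For (i), choose $r$ with $\sup_\Omega L<r<\pi/\sqrt\mu$. Choose $\delta$ with $K+B_\delta\subset\Omega$, and $R$ such that $\overline B_R$ contains all the faces that meet $K$. Proposition \ref{localest} then applies at every point of $K$.

\smallskip

For (ii), there are $x_0\in\Omega$ and $r$ with $\pi/\sqrt\mu<r<L(x_0)$. Thus $x_0$ does not belong to $A:=\co_r(\CC\cap F(x_0))$. Fix $\eps>0$ such that
\[
B_\eps(x_0)\subset\Omega,\qquad2\eps<\dist(x_0,A),\qquad r-2\eps>\pi/\sqrt\mu.
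\]
The closed set $\CC\setminus(A+B_\eps)$ does not meet $F(x_0)$. By lemma \ref{exposed}, some exposed face $\{f=\ell\}$ avoids this set and contains a point $x\in B_\eps(x_0)$. The $(r-2\eps)$-convex set $A+\overline B_\eps$ then contains $\{u_0=\ell\}=\CC\cap\{f=\ell\}$ but not $x$, and lemma \ref{lower} applies.

\smallskip

Assertion (iii) is trivial if $\dim F=0$. Otherwise, remove from $F$ its relative boundary, as well as the boundaries, in the affine hull of $F$, of the sets $\co_r(\CC\cap F)$ with $r$ rational. These sets are finite unions of convex sets, so we have removed a null set. Let $x$ be a remaining point, so that $F(x)=F$.

If $r>L(x)$ is rational, then $x$ is interior to $\co_r(\CC\cap F)$ in the affine hull of $F$. Hence $L\le r$ on a neighbourhood of $x$ in $F$. By proposition \ref{localest}, $w(t,x)=O(e^{-\mu t})$ for every $\mu<\Lambda(x)$. If $0<r<L(x)$, lemma \ref{lower} applies with $A=\co_r(\CC\cap F)$ and an affine function that exposes $F$. This gives $w(t,x)\ge c_\mu e^{-\mu t}$ for every $\mu>\Lambda(x)$.
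\end{proof}

On the whole space only the gaps matter, and the critical exponent itself is reached. This follows from a second estimate on faces. The barrier in its proof is one of the radial solutions of \cite{ab}.

\begin{prop}\label{faceest}
Assume (\ref{H1}) and (\ref{H2}). Let $F$ be a face and let $\mu\in(0,\infty)$ satisfy $\mu\le\pi^2/|J|^2$ for every gap $J\subset F$. Then
\[
w(t,x)\le\varphi(t,x):=\frac4\pi H_F\exp\Big(-\mu\Big(t+\frac{|x|^2-R_0^2}2\Big)\Big),\quad\forall t\ge0,\ \forall x\in F.
\]
\end{prop}

\begin{proof}
The inequality is clear on $\CC$. On $F\setminus\CC$ we have $|x|\le R_0$, so that $\varphi\ge\frac4\pi H_Fe^{-\mu t}$. The inequality therefore holds at $t=0$. By (\ref{heat}) and (\ref{survival}), it holds at all times on the gaps contained in $F$, hence on all faces $G\subset F$ of dimension at most one.

Let now $G\subset F$ be a face with $\dim G\ge2$, and suppose that the inequality holds on the faces of lower dimension. It then holds on the relative boundary of $G$. At each $x\in G$ there is a unit vector $e$ parallel to $G$ and orthogonal to $x$, and for this vector $\partial_{ee}\varphi=-\mu\varphi=\partial_t\varphi$. Lemma \ref{upper} gives $w\le\varphi$ on $G$, which completes the induction.
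\end{proof}

\begin{thm}\label{global}
Assume (\ref{H1}) and (\ref{H2}). If there is no gap, then $u(t,\cdot)=u_0^{**}$ for all $t\ge R_0^2/2$. Otherwise, with $\Lambda_0:=\pi^2/L_0^2$, one has
\begin{equation}\label{globalest}
\|u(t,\cdot)-u_0^{**}\|_\infty\le\frac4\pi\|u_0-u_0^{**}\|_\infty\,e^{-\Lambda_0(t-R_0^2/2)},\quad\forall t\ge0,
\end{equation}
and
\begin{equation}\label{globallim}
\lim_{t\to\infty}-\frac1t\log\|u(t,\cdot)-u_0^{**}\|_\infty=\Lambda_0.
\end{equation}
\end{thm}

\begin{proof}
If there is no gap, we let $\mu\to\infty$ in proposition \ref{faceest}. This gives $w(t,\cdot)=0$ for $t>R_0^2/2$, and for $t=R_0^2/2$ by continuity. Otherwise, the choice $\mu=\Lambda_0$ gives (\ref{globalest}). By remark \ref{examples} we have $\inf_{\R^d}\Lambda\le\Lambda_0$, so (\ref{globallim}) follows from theorem \ref{local}(ii).
\end{proof}

\begin{rem}
The time $R_0^2/2$ is optimal when $d\ge2$. For $u_0=(|x|^2-R_0^2)^2$ there is no gap, and $w=(R_0^2-|x|^2-2t)_+^2$. The order $e^{-\Lambda_0t}$ in (\ref{globalest}) is also attained. If $d=1$, $u_0=\cos x$ for $|x|\le\pi/2$ and $u_0=(|x|-\pi/2)^2$ elsewhere, then $\|w(t,\cdot)\|_\infty=e^{-t}$.
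\end{rem}

\begin{rem}
Superlinearity is not needed in theorem \ref{global}. Let $u_0$ be continuous and satisfy (\ref{H2}), and set $p:=(|x|-R_0-1)_+^2$. The function $(u_0+p)^{**}-p$ lies between $f$ and $u_0$. It is convex in $B_{R_0+1}$ and equal to $f$ outside $\overline B_{R_0}$, so it is convex, and therefore equal to $f$. Thus $u+p$ is a solution with superlinear datum $u_0+p$, with the same $w$ and the same gaps.

On the other hand, superlinearity and (\ref{H2}) cannot both be dropped. For $d\ge2$ and any $c>0$, $u=e^{-c(|x|^2+2t)}$ solves (\ref{cee}). Here $f=0$ and $\CC=\emptyset$, while the exponent $2c$ is arbitrary.
\end{rem}

\section{The rate of convergence of the gradient}\label{grad}

As in \cite{cg}, an estimate for $\nabla w$ follows from the estimate for $w$ by interpolation. Our second main result says how far it can be improved.

\begin{thm}\label{gradient}
Assume (\ref{H1})--(\ref{H3}) and $L_0>0$.
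\begin{itemize}
\item[(i)] One has $|\nabla w|^2\le2Mw$ everywhere and, as $t\to\infty$,
\[
e^{-\Lambda_0t+o(t)}\le\|\nabla u(t,\cdot)-\nabla u_0^{**}\|_\infty\le Ce^{-\Lambda_0t/2}.
\]
\item[(ii)] If $d=1$, then $\|\nabla u(t,\cdot)-\nabla u_0^{**}\|_\infty\le Ce^{-\Lambda_0t}$.
\item[(iii)] If $d\ge2$, there is a family of such data, indexed by $\theta\in[1/2,1]$, which all have the same envelope and the same contact set, and for which
\[
\lim_{t\to\infty}-\frac1t\log\|\nabla u(t,\cdot)-\nabla u_0^{**}\|_\infty=\theta\Lambda_0.
\]
The data corresponding to $\theta=1/2$ and $\theta=1$ are $C^\infty$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of (i) and (ii)]
The function $w(t,\cdot)-\frac M2|\cdot|^2$ is concave, so
\[
0\le w(t,x+h)\le w(t,x)+\nabla w(t,x)\cdot h+\frac M2|h|^2.
\]
The choice $h=-\nabla w(t,x)/M$ gives $|\nabla w|^2\le2Mw$. By (\ref{H2}) we also have $\|w(t,\cdot)\|_\infty\le R_0\|\nabla w(t,\cdot)\|_\infty$. Hence (i) follows from theorem \ref{global}.

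\smallskip

Let now $d=1$. The function $u(t,\cdot)$ satisfies (\ref{H1})--(\ref{H3}) and has envelope $f$, so (\ref{rep}) applies to it. With $X_s:=x+\sqrt2\int_0^s\sigma\,dW$, we claim that
\begin{equation}\label{oned}
w(t+1,x)=\inf_\sigma\E\big(w(t,X_1)\big).
\end{equation}
Jensen's inequality for $f$ gives ``$\ge$''. For the converse, stop $X$ when it first meets $\CC$. This does not increase $w(t,X_1)$. It also makes $\E f(X_1)=f(x)$, because $f$ is affine on each component of $\R\setminus\CC$.

Given $x$, $x'$ and a control $\sigma$, start a process $X'$ from $x'$ with the control $\sigma-\sgn\sigma$, where $\sgn0:=1$, and switch to $\sigma$ once $X'$ meets $X$. This control takes values in $[-1,1]$. Until the meeting time, $(X'-X)/\sqrt2$ is a Brownian motion. By the reflection principle, $X_1'\ne X_1$ with probability at most $|x-x'|/\sqrt\pi$. Thus (\ref{oned}) gives
\[
\|\partial_xw(t+1,\cdot)\|_\infty\le\pi^{-1/2}\|w(t,\cdot)\|_\infty,
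\]
and (ii) follows from (\ref{globalest}).
\end{proof}

\begin{proof}[Proof of (iii)]
The idea is to make $u_0-f$ much flatter at the ends of one gap than at the ends of the neighbouring gaps. The decay is then slightly faster on that gap, which creates a thin layer around it.

\smallskip

\emph{Step 1: the data.} Write $z=(x,y)\in\R\times\R^{d-1}$ and $I:=(-\pi/2,\pi/2)$. Set
\[
\psi(x):=e^{-1/\cos x},\qquad\rho(x):=e^{-1/\cos^2x}\qquad\mbox{for }x\in I,
\]
and $\psi=\rho=0$ outside $I$. Let $\Phi=0$ on $\overline I$, and $\Phi(x)=s^2e^{-1/s}$ for $s=|x|-\pi/2>0$. This function is smooth and convex, with bounded second derivative. Let $\chi:\R^{d-1}\to[0,1]$ be smooth, equal to $1$ for $|y|\le2$, positive exactly for $|y|<3$, and equal to $e^{-1/(3-|y|)}$ for $5/2<|y|<3$. For $\theta\in[1/2,1)$ put $m:=1/(1-\theta)\ge2$ and
\[
g(x,y):=\Phi(x)+\big(\rho(x)+|y|^m\psi(x)\big)\chi(y),\qquad u_0(x,y):=|y|^2+g(x,y).
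\]
For $\theta=1$, we omit the term $|y|^m\psi(x)$.

The convex function $\Phi(x)+|y|^2$ lies below $u_0$, equals $u_0$ for $x\notin I$, and is affine on the segments $\overline I\times\{y\}$. It is therefore the envelope $f$. Assumptions (\ref{H1})--(\ref{H3}) hold, and the complement of $\CC$ is the union of the gaps $I\times\{y\}$ with $|y|<3$. Hence $\Lambda_0=1$. For $z\in I\times\R^{d-1}$, formula (\ref{rep}) reads
\begin{equation}\label{repw}
w(t,z)=\inf_\sigma\E\big(|Y|^2+g(z+(X,Y))\big),\qquad(X,Y):=\sqrt2\int_0^t\sigma\,dW.
\end{equation}

\emph{Step 2: the upper bound.} Let $\alpha=\theta$ if $\theta<1$, and let $\alpha\in[1/2,1)$ be arbitrary if $\theta=1$. Each of the functions $\phi=\Phi,\rho,\psi,\chi,|y|^m$ satisfies $|\nabla\phi|\le C\phi^\alpha$. The last four are bounded for $|y|\le3$, so $|\nabla g|\le Cg^\alpha$ as well. Moreover $D^2g$ is bounded.

Let $z$ and $z+h$ lie in the strip $I\times\R^{d-1}$. In (\ref{repw}), use at $z+h$ the controls of a minimizing sequence for $z$. Taylor's formula and the inequality $\E(g^\alpha)\le(\E g)^\alpha$ give
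\[
w(t,z+h)\le w(t,z)+C|h|\,w(t,z)^\alpha+C|h|^2.
\]
Hence $|\nabla w|\le Cw^\alpha$ in the strip, while $\nabla w=0$ outside it. By (\ref{globalest}),
\[
\|\nabla w(t,\cdot)\|_\infty\le Ce^{-\alpha t}.
\]
Together with (i), this settles the case $\theta=1$. From now on $\theta<1$.

\smallskip

\emph{Step 3: the central gap.} Set $v(t,x):=w(t,x,0)$, so that $0\le v\le\rho\le e^{-1}$. By (\ref{heat}) and (\ref{survival}), and by lemma \ref{lower} with $\ell=0$ and $A=\{(\pm\pi/2,0)\}$,
\begin{equation}\label{vbounds}
v(t,\cdot)\le e^{-t},\qquad v(t,0)=e^{-t+o(t)}.
\end{equation}
Fix $0<\beta<\gamma<1$. For large $t$, set $T:=(1-\gamma)t$, $\varphi:=v(\gamma t,\cdot)$ and
\[
J:=\{\psi>e^{-(\gamma-\beta)t}\},\qquad J':=\{\rho>e^{-2t}\}.
\]
These are intervals centred at $0$. Their lengths are $\pi/k$ and $\pi/k'$, where
\[
k=1+O(1/t),\qquad k'-1\sim\frac{\sqrt2}{\pi\sqrt t}.
\]
In particular, $J'\subset J$ and $(k'^2-k^2)T\to\infty$. Since $|\cos(jkx)|\le j\cos(kx)$ on $J$ for odd $j$, the kernel of $P_T^J$ between $0$ and $x$ is
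\[
\frac{2k}\pi\sum_{j\ \mathrm{odd}}e^{-j^2k^2T}\cos(jkx)=\Big(\frac2\pi+o(1)\Big)e^{-k^2T}\cos(kx),
\]
uniformly in $x\in J$. The same holds for $J'$ and $k'$, and $\cos(k'x)\le\cos(kx)$ on $J'$. As $\varphi\ge0$, inequality (\ref{heat}) on $J'\times\{0\}$ gives
\begin{equation}\label{central}
v(t,0)\le e^{-2t}+P_T^{J'}\varphi(0)\le e^{-2t}+o(1)\,P_T^J\varphi(0).
\end{equation}

\emph{Step 4: a neighbouring gap.} Set $\eta:=e^{-\beta t}$ and choose $y_t$ with $|y_t|=2\eta^{1/m}$, which is at most $1$ for large $t$. We claim that
\begin{equation}\label{neighbour}
w(t,0,y_t)\ge P_T^J\varphi(0).
\end{equation}
First, for all $(x,y)$,
\begin{equation}\label{reduce}
|y|^2+g(x,y_t+y)\ge h(x):=\rho(x)+\eta\psi(x).
\end{equation}
This is clear if $|y|\ge1$, since $h\le2/e$. If $|y|\le1$, then $\chi(y_t+y)=1$. In that case either $|y|\le\eta^{1/m}$, and then $|y_t+y|^m\ge\eta$, or else $|y|^2\ge\eta^{2/m}\ge\eta$. This proves (\ref{reduce}).

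By (\ref{repw}), it remains to show that $\E h(X)\ge P^J_T\varphi(0)$ for every control. By the Dambis--Dubins--Schwarz theorem \cite[Chapter V, \S1]{ry}, on an enlarged space $X=\xi_\tau$, where $\xi/\sqrt2$ is a Brownian motion in some filtration and $\tau\le t$ is a stopping time of that filtration. The semigroup $P^I$ is dominated by the free heat semigroup. Hence (\ref{heat}) shows that $v(t-s,\xi_s)$, $0\le s\le t$, is a bounded continuous submartingale. Since $h\ge\rho\ge v$, optional sampling gives
\[
\E\big(h(\xi_\tau)1_{\{\tau\ge T\}}\big)\ge\E\big(v(t-\tau,\xi_\tau)1_{\{\tau\ge T\}}\big)\ge\E\big(\varphi(\xi_T)1_{\{\tau\ge T\}}\big).
\]
Let $S$ be the event that $\xi$ stays in $J$ during $[0,T]$. On $J$ we have $h\ge\eta\psi\ge e^{-\gamma t}\ge\max\varphi$, by (\ref{vbounds}). Therefore
\[
\E\big(h(\xi_\tau)1_{\{\tau<T\}}\big)\ge\E\big(\varphi(\xi_T)1_{\{\tau<T\}\cap S}\big).
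\]
Adding the two inequalities, we get $\E h(X)\ge\E(\varphi(\xi_T)1_S)=P_T^J\varphi(0)$, as claimed.

\smallskip

\emph{Step 5: conclusion.} By (\ref{vbounds}), $e^{-2t}=o(v(t,0))$. So (\ref{central}) and (\ref{neighbour}) give $w(t,0,y_t)\ge2w(t,0,0)$ for all large $t$. Consequently
\[
\|\nabla w(t,\cdot)\|_\infty\ge\frac{v(t,0)}{|y_t|}=e^{-(1-\beta/m)t+o(t)}.
\]
Since $\beta<1$ is arbitrary and $1-1/m=\theta$, this matches the bound of step 2.
\end{proof}

\begin{rem}
The datum with $\theta=1$ also shows that (\ref{globallim}) cannot be strengthened to a lower bound $ce^{-\Lambda_0t}$, even for smooth data. For this datum $u_0-f\le\rho(x)$. Applying (\ref{heat}) and (\ref{survival}) on each segment $J'\times\{y\}$, we get $\|w(t,\cdot)\|_\infty\le e^{-2t}+\frac4\pi e^{-k'^2t}=o(e^{-t})$.
\end{rem}

\section{The equation of Vese}\label{secvese}

We now assume (\ref{H1})--(\ref{H3}), and $u$ denotes the solution of (\ref{vese}). We set $a(p):=\sqrt{1+|p|^2}$, which is $1$-Lipschitz and at least $1$.

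Equation (\ref{vese}) is degenerate parabolic, with a continuous nonlinearity that depends only on $(\nabla u,D^2u)$. The comparison principle for the Cauchy--Dirichlet problem in $B_{R_0+1}$ therefore holds \cite[Theorem 8.2]{cil}. With $C_0:=M\sup_{B_{R_0+1}}a(\nabla u_0)$, the function $\max(f,u_0-C_0t)$ is a subsolution in this ball. It agrees with the supersolution $u_0$ at $t=0$ and outside $\overline B_{R_0}$. Hence the solution exists, by Perron's method, and it is unique.

\begin{lem}\label{vesegrad}
There is a constant $C$ such that, for $t>0$, the function $u(t,\cdot)$ is semiconvex and $|\nabla w(t,x)|^2\le C\|w(t,\cdot)\|_\infty$ at each of its points of differentiability.
\end{lem}

\begin{proof}
For $h>0$, comparison gives $u(h,\cdot)\ge u_0-C_0h$, and then $u(t+h,\cdot)\ge u(t,\cdot)-C_0h$. A test function $\varphi$ touching $u$ from above thus satisfies $\partial_t\varphi\ge-C_0$ at the touching point. By the equation, $\lambda_1(D^2\varphi)\ge-C_0$ there. Adding a penalization $n(t-t_0)^2$ and letting $n\to\infty$, we see that the same inequality holds for test functions touching $u(t_0,\cdot)$ from above. A continuous function that satisfies $\lambda_1(D^2\,\cdot)\ge0$ in the viscosity sense is convex \cite{oberman}. Hence $u(t_0,\cdot)+\frac{C_0}2|\cdot|^2$ is convex.

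With $C_1:=C_0+\|D^2f\|_\infty$, we get at points of differentiability
\[
\|w(t,\cdot)\|_\infty\ge w(t,x+h)-w(t,x)\ge\nabla w(t,x)\cdot h-\frac{C_1}2|h|^2,\quad\forall h\in\R^d,
\]
and we take $h=\nabla w(t,x)/C_1$.
\end{proof}

Since $f$ is $C^1$, its gradient is constant on each face $F$. We write $a_F$ for the value of $a(\nabla f)$ on $F$, and $a_J$ for its value on a gap $J$. Set
\[
\Lambda^V(x):=a(\nabla f(x))\,\frac{\pi^2}{L(x)^2},\qquad\Lambda_0^V:=\inf_{J\ \mathrm{gap}}a_J\,\frac{\pi^2}{|J|^2}.
\]

\begin{thm}
Assume (\ref{H1})--(\ref{H3}) and let $u$ solve (\ref{vese}). Then the three assertions of theorem \ref{local} hold with $\Lambda^V$ in place of $\Lambda$. If there is no gap, $u(t,\cdot)=u_0^{**}$ for $t\ge R_0^2/2$. Otherwise, there is a constant $C$ such that
\[
\|u(t,\cdot)-u_0^{**}\|_\infty+\|\nabla u(t,\cdot)-\nabla u_0^{**}\|_\infty^2\le Ce^{-\Lambda_0^Vt},\quad\forall t\ge0,
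\]
and
\[
\lim_{t\to\infty}-\frac1t\log\|u(t,\cdot)-u_0^{**}\|_\infty=\Lambda_0^V.
\]
\end{thm}

\begin{proof}
Since $a\ge1$, $u$ is a subsolution of (\ref{cee}). By remark \ref{perron}, the upper bounds of theorem \ref{global} hold for $u$, including the convergence in finite time when there is no gap. A semiconvex function is differentiable wherever a test function touches it from above. So lemma \ref{vesegrad} provides $C_2$ and $\nu>0$ such that
\begin{equation}\label{speed}
a(\nabla\varphi(t,y))\ge\max\big(1,a(\nabla f(y))-C_2e^{-\nu t}\big)
\end{equation}
whenever $u-\varphi$ has a local maximum at $(t,y)$.

Fix a face $F$ and define a new time by
\[
s_F(t):=\int_0^t\max\big(1,a_F-C_2e^{-\nu\tau}\big)\,d\tau\ \ge\ a_Ft-\frac{C_2}\nu.
\]
Set $\tilde u(s_F(t),\cdot):=u(t,\cdot)$ and $\tilde w:=\tilde u-f$. We claim that lemma \ref{upper} holds for $\tilde w$ when $G\subset F$. The only change in its proof is that the right-hand side of (\ref{subineq}), which is nonpositive, is multiplied by $a(\nabla\varphi_n)/s_F'$. Since $y_n$ tends to a point of $F$, (\ref{speed}) shows that the lower limit of this factor is at least $1$, and we reach the same contradiction. The proofs of propositions \ref{localest} and \ref{faceest} use only lemma \ref{upper} inside one face and the inequality $w\le u_0-f$. Both propositions therefore hold for $u$, with $s_F(t)$ in place of $t$ on their right-hand sides.

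\smallskip

If there is a gap, we take $\mu=\Lambda_0^V/a_F$ in proposition \ref{faceest}. Since $a_F\ge1$, we find
\[
w(t,x)\le\frac4\pi H_F\exp\Big(-\Lambda_0^V\Big(t-\frac{C_2}\nu-\frac{R_0^2}2\Big)\Big),\quad\forall x\in F.
\]
With lemma \ref{vesegrad}, this gives the global estimate.

For the local one, let $0<\mu<\mu'<\inf_\Omega\Lambda^V$, $x_0\in\Omega$ and $a_0:=a(\nabla f(x_0))$. By continuity of $\nabla f$, on a small ball around $x_0$ we have $\inf\Lambda>\mu'/a_0$ and $a(\nabla f)\ge a_0\mu/\mu'$. On the ball of half the radius, proposition \ref{localest} gives
\[
w(t,x)\le Ce^{-\mu's_{F(x)}(t)/a_0}\le C'e^{-\mu t}.
\]
Assertion (i) of theorem \ref{local} follows by compactness. The upper bound in (iii) follows from proposition \ref{localest} as before.

\smallskip

We turn to the lower bounds. By (\ref{touch}), the test function in the proof of lemma \ref{lower} has a gradient within $c_0k$ of $\nabla\ell$. For equation (\ref{vese}), inequality (\ref{superineq}) thus holds with $k^2$ replaced by $(a(\nabla\ell)+c_0k)k^2$. As $c_0$ may be taken arbitrarily small and $\nabla\ell=\nabla f(x)$, the lemma holds for every $\mu>a(\nabla f(x))\pi^2/r^2$. This gives the lower bound in (iii). It also gives (ii), because the point $x$ in the proof of (ii) is arbitrarily close to $x_0$ and $\nabla f$ is continuous. Finally $\inf_{\R^d}\Lambda^V\le\Lambda_0^V$, so (ii) and the global estimate yield the stated limit.
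\end{proof}

\end{document}
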